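\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\K}{\mathbb{K}}  \nc{\LL}{\mathbb{L}}  \nc{\Z}{\mathbb{Z}}
\nc{\I}{\mathbb{I}}  \nc{\U}{\mathbf{U}^{\imath}}  \nc{\Up}{\mathbf{U}^+}
\nc{\cA}{\mathcal{A}}  \nc{\cD}{\mathcal{D}}  \nc{\cS}{\mathcal{S}}
\nc{\bA}{\mathbf{A}}  \nc{\bW}{\mathbf{W}}  \nc{\bT}{\boldsymbol{\Theta}}
\nc{\bi}{\mathbf{i}}  \nc{\bk}{\mathbf{k}}  \nc{\bz}{\mathbf{z}}
\nc{\bb}{\mathbf{b}}  \nc{\ep}{\varepsilon}  \nc{\ol}{\overline}
\nc{\tL}{\widetilde{\Lambda}}  \nc{\tG}{\widetilde{G}}  \nc{\mi}{^{-1}}
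\nc{\hO}{\widehat{\mathcal{O}}}
\DeclareMathOperator{\res}{res}  \DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}  \DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Eu}{Eu}    \DeclareMathOperator{\Supp}{Supp}

\title[Truncations of shifted QSP and Coulomb branches]
{Truncations of shifted quantum affine symmetric pairs
and $K$-theoretic Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the image and the kernel of the GKLO homomorphism for shifted
quantum affine symmetric pairs of split simply-laced type. Up to an explicit
finite $2$-group, the image is a quantized $K$-theoretic Coulomb branch of
orthosymplectic type, and the kernel is given by two truncation relations.
Both statements hold for all non-resonant masses, and the second can fail
otherwise. For conformal $\mathsf{ADE}$ quivers, we obtain an action of the
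affine braid group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The difference operators found by Gerasimov, Kharchev, Lebedev and Oblezin
(GKLO) in \cite{GKLO} are the main link between shifted Yangians and geometry.
The two basic problems about a GKLO homomorphism are to find its image and its
kernel. For shifted Yangians, the image, called a truncation, is a quantized
Coulomb branch \cite{BFN19,Wee}, and it was proposed in \cite{KWWY} to describe
the kernel by requiring certain Cartan currents to be polynomial. Shifted
quantum affine algebras are related to $K$-theoretic Coulomb branches in a
similar way \cite{FTa,FTb,JN}.

Lu, Wang and Weekes \cite{LWW1} conjectured that truncated shifted twisted
Yangians of split type are (subalgebras of) quantized Coulomb branches of
orthosymplectic quivers; see also \cite{BPT}. These gauge theories are not of
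cotangent type, so the construction of \cite{BFN18} does not apply to them.
Shen, Su and Xiong \cite{SSX} quantized their Coulomb branches by intersecting
algebras of cotangent type, and mapped the shifted twisted Yangian to the
result. In the trigonometric setting, GKLO homomorphisms were introduced by Li
and Prze\'zdziecki \cite{LP} and by Lu, Wang and Weekes \cite{LWW2}; see
\cite{ALPV} for another construction. Both \cite{LP} and \cite{LWW2} expect an
interpretation through $K$-theoretic Coulomb branches. The closest result known
to us is due to Shen, Su, Wang and Xiong \cite{SSWX}. They obtain a
homomorphism to the Coulomb branch when the vertices fixed by the diagram
involution are pairwise non-adjacent. In split type, this excludes every graph
with an edge.

In this paper we solve both problems for the algebras of \cite{LP}, for an
arbitrary simply-laced graph. We define the quantized $K$-theoretic Coulomb
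branch $\cA$ by the intersection method of \cite{SSX}. We prove that $\cA$ is
generated by the truncation and the spinor characters of the gauge group, and
that, for non-resonant masses, the truncation is the ring of invariants of an
explicit $2$-group in $\cA$ (Theorem \ref{thm:image}). We then give defining
relations for the truncation (Theorem \ref{thm:kernel}), and show by an example
that the non-resonance condition cannot be dropped. Finally, we prove that in
the unshifted $\mathsf{ADE}$ case the relative braid group symmetries descend
to the truncation (Theorem \ref{thm:braid}). This last result has no rational
counterpart. Multiplicative $\imath$slices and $q$-W algebras, also mentioned
in \cite{LP}, are not treated here.

The computation of the image follows a known strategy: one filters the Coulomb
branch by coweights \cite{BFN18,Wee}, and produces monopole operators from
shuffle algebra elements \cite{FTb,JN}. For the kernel we also use the
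specialization filtration of \cite{FHHSY}. The difficulty specific to symmetric
pairs is that one current both raises and lowers, so the leading terms of the
truncation relations do not generate the leading terms of the kernel. We show
that the discrepancy is supported on a single divisor, independent of the
degree, and then that no nonzero module is supported on this divisor.

\section{Shifted quantum affine symmetric pairs}

Let $\K$ be an algebraically closed field containing $\mathbb{Q}(q)$. Square
roots of elements of $\K$ are fixed once and for all, and $\ep$ always denotes
$\pm1$. Let $\boldsymbol\Gamma$ be a finite graph without loops or multiple
edges, with vertex set $\I$ and Cartan matrix $(a_{ij})$. We write $i\sim j$ if
$a_{ij}=-1$, and set
\[
\bar z=z+z\mi,\qquad [2]=q+q\mi,\qquad \rho=\frac1{q-q\mi},\qquad
S_{ij}(z,w)=\frac{z-q^{a_{ij}}w}{q^{a_{ij}}z-w}.
\]
A Laurent series $F(u)$ can be rewritten as a Laurent series in $\bar u\mi$.
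Let $\res F$ be its coefficient of $\bar u\mi$, which is also the constant term
of $(u\mi-u)F(u)$. If $F$ is a rational function of $\bar u$, then $\res F$ is
the sum of the residues of $F\,d\bar u$ at the finite values of $\bar u$.

Given $\mu=(\mu_i)\in\Z^\I$, consider generating series
\[
\bA_i(z)=\sum_{r\in\Z}A_{i,r}z^r,\qquad
\bT_i(z)=z^{-\mu_i}+\sum_{r>-\mu_i}\Theta_{i,r}z^r .
\]
For $\bi=(i_1,\dots,i_k)$ and a Laurent polynomial $f(z_1,\dots,z_k)$, let
$A_\bi[f]$ be the constant term of $f\,\bA_{i_1}(z_1)\cdots\bA_{i_k}(z_k)$. If
the coefficients of $f$ are not scalars, they stand on the left.

\begin{defi}
The $\K$-algebra $\U_\mu$ has generators $A_{i,r}$, $\Theta_{i,r}$ and relations
\begin{gather}
\bT_i(z)\bT_j(w)=\bT_j(w)\bT_i(z),\label{r1}\\
\bA_j(w)\bT_i(z)=S_{ij}(w,z)S_{ij}(w,z\mi)\,\bT_i(z)\bA_j(w),\label{r2}\\
\bA_i(z)\bA_j(w)=\bA_j(w)\bA_i(z)\qquad(a_{ij}=0),\label{r3}\\
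(z-qw)\bA_i(z)\bA_j(w)=(qz-w)\bA_j(w)\bA_i(z)\qquad(i\sim j),\label{r4}\\
A_{ii}[(q^2z_1-z_2)f(z_1,z_2)]=\rho\res f(u,u\mi)\bT_i(u),\label{r5}\\
\begin{split}
A_{iij}[f(z_1,z_2,z_3)]-[2]A_{iji}[f(z_1,z_3,z_2)]+A_{jii}[f(z_2,z_3,z_1)]\qquad\\
=-q\mi\res\bT_i(u)A_j\bigg[\frac{f(u,u\mi,z)}{\bar u-\ol{z/q}}\bigg]
\qquad(i\sim j).
\end{split}\label{r6}
\end{gather}
Here $f$ is any Laurent polynomial symmetric in its first two arguments. The
fractions in \eqref{r2} and \eqref{r6} are expanded in $z$ and $u$,
respectively.
\end{defi}

This is the algebra of \cite{LP} with all central generators set to $1$, and
our $\bT_i$ is the series $\boldsymbol{\acute\Theta}_i$ used there. To pass from
\cite{LP} to \eqref{r5}--\eqref{r6}, one pairs the relations with $f$. For the
Serre relation, one also uses \eqref{r2} and the following identity, in which
$\sigma=S_{ij}(z,u)S_{ij}(z,u\mi)$:
\[
[2]zu(1-q^{-2}\sigma)+(1+u^2)(\sigma-q^{-2})
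=\frac{(1-q^{-2})(1-q^2u^2)(1-q^{-2}u^2)}{u(\bar u-\ol{z/q})}.
\]

\section{GKLO representations and Coulomb branches}

\subsection{Representation data}

For each $i\in\I$, choose an integer $m_i\ge0$, a finite list of \emph{masses}
$b_{i,r}\in\K^\times$, and a \emph{type} $\mathsf B$, $\mathsf C$ or
$\mathsf D$. According to the type, let $G_i$ be $\mathrm{SO}(2m_i+1)$,
$\mathrm{Sp}(2m_i)$ or $\mathrm{SO}(2m_i)$, with vector representation $V_i$,
and put $G=\prod G_i$. Let $\bb_i$ be the list of masses at $i$, enlarged by
$1,-1,-q$ in type $\mathsf B$ and by $1,-1,q,-q$ in type $\mathsf D$. Set
\[
p_i(z)=\prod_{b\in\bb_i}\sqrt{-1}\,(b^{\frac12}-zb^{-\frac12}),\qquad
P_i(z)=p_i(z)p_i(z\mi)=\prod_{b\in\bb_i}(\bar z-\bar b).
\]
These choices form a \emph{representation datum} if
\begin{equation}\label{eq:adm}
i\sim j,\ \ p_j(\ep)\ne0\quad\Rightarrow\quad
\text{$i$ has type $\mathsf D$, or $i$ has type $\mathsf B$ and $\ep=-1$.}
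\end{equation}
In the situation of \eqref{eq:adm} we have $p_i(\ep)=p_i(\ep q)=0$. The shift
is determined by
\[
\mu_i=|\bb_i|-2-2m_i+\sum_{j\sim i}m_j .
\]
The datum is \emph{non-resonant} if no $P_i$ vanishes at $\pm q^h$ for
$h=\frac32,2,\frac52,\dots$, and each $P_i$ has at most simple zeros at $\pm q$.
This holds, for instance, when every mass is either $\pm1$ or lies outside
$\pm q^{\Z/2}$.

\begin{rem}\label{rem:osp}
Every orthosymplectic quiver gives a representation datum. Here each edge joins
an orthogonal and a symplectic vertex, and the matter is
$\bigoplus_{\{i\sim j\}}V_i\otimes V_j\oplus\bigoplus_iV_i\otimes F_i$. At a
symplectic vertex, enlarge $F_i$ by the zero weight spaces of the odd
orthogonal neighbours. Anomaly cancellation (see \cite{SSX}) says that the
result has even dimension. The weights of each $F_i$ then form pairs
$b_{i,r}^{\pm1}$, which define the masses. Since $1$ is a mass next to every
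vertex of type $\mathsf B$, condition \eqref{eq:adm} holds.
\end{rem}

\subsection{Algebra of difference operators}

Let $\LL=\K(x_{i,k}^{1/2}: i\in\I,\ 1\le k\le m_i)$ and
$\Z^m=\bigoplus_i\Z^{m_i}$. Let $\cD=\bigoplus_{\nu\in\Z^m}\LL u^\nu$ be the
algebra of difference operators in which $u_{i,k}$ multiplies $x_{i,k}^{1/2}$
by $q$ and fixes the other variables. It is a domain. Set
\[
E_i(z)=\prod_k\sqrt{-1}\,(x_{i,k}^{\frac12}-zx_{i,k}^{-\frac12}),\qquad
W_i(z)=E_i(z)E_i(z\mi)=\prod_k(\bar z-\bar x_{i,k}),
\]
and let $W_{i,k}(z)$ be $W_i(z)$ with the $k$-th factor omitted. Let $\Lambda$
be the $\K$-algebra generated by the coefficients of all the $W_i(z)$.

Let $\tG_i$ be the spin cover of $G_i$ in types $\mathsf B$ and $\mathsf D$,
and $G_i$ itself in type $\mathsf C$. Put $\tG=\prod\tG_i$, and write $R(-)$
for representation rings over $\K$. Let $\Sigma$ be the set of pairs $(i,\ep)$
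with $m_i>0$ such that $i$ has type $\mathsf D$, or $i$ has type $\mathsf B$
and $\ep=-1$. Then
\[
\tL:=R(\tG)=\bigoplus_{\Sigma'\subseteq\Sigma}\Lambda E_{\Sigma'},\qquad
E_{\Sigma'}=\prod_{(i,\ep)\in\Sigma'}E_i(\ep).
\]

\subsection{Special operators}

Fix an orientation of $\boldsymbol\Gamma$. The elements of
$\cS_i=\{qx_{i,k}^{\pm1}\}_k\cup\{1,-1\}$ are called \emph{steps} of colour
$i$. A step $s=qx_{i,k}^{\pm1}$ is \emph{moving}, and we put
$u_s=u_{i,k}^{\pm1}$ and $s^*=q^2s\mi$. For $s=\ep$, we put $u_s=1$ and $s^*=s$.

\begin{defi}
Let $c=q^{-1/2}\rho$. For $s=qy$ with $y=x_{i,k}^{\pm1}$, set
\[
X_{i,s}=\frac{c\,p_i(s)\prod_{j\to i}E_j(s)\prod_{i\to j}W_j(s)^{(1\mp1)/2}}
{(s-s\mi)(y-y\mi)W_{i,k}(y)}\,u_s .
\]
Moreover, set
\[
X_{i,\ep}=\frac{\pi_{i,\ep}}{W_i(\ep q)},\qquad
\pi_{i,\ep}=\frac{\ep c}2\,p_i(\ep)\prod_{j\sim i}E_j(\ep),
\]
\begin{equation}\label{eq:theta}
\vartheta_i(z)=\frac{P_i(z)\prod_{j\sim i}W_j(z)}{(z-z\mi)^2W_i(qz)W_i(z/q)}
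=\frac{P_i(z)\prod_{j\sim i}W_j(z)}{\prod_{s\in\cS_i}(\bar z-\bar s)} .
\end{equation}
\end{defi}

By \eqref{eq:adm}, the elements $\pi_{i,\ep}$ lie in $\tL$. Let
$\Lambda^+=\Lambda[\pi_{i,\ep}]_{i,\ep}$. The group $\{\pm1\}^\Sigma$ acts on
$\tL$ by changing the signs of the $E_i(\ep)$. Let $\Xi$ be the subgroup which
fixes every $\pi_{i,\ep}$. Finally, put
\[
r_s(z)=\frac{\bar z-\ol{qs}}{\bar z-\ol{s/q}} .
\]
Then $u_sW_i(z)=r_s(z)W_i(z)u_s$ for $s\in\cS_i$, and
\begin{equation}\label{eq:SS}
S_{ij}(s,z)S_{ij}(s,z\mi)=
\begin{cases}r_s(z)&\text{if }i\sim j,\\
r_s(qz)\mi r_s(z/q)\mi&\text{if }i=j.\end{cases}
\end{equation}

\begin{lem}\label{lem:XX}
Let $s\in\cS_i$ and $w\in\cS_j$.
\begin{enumerate}
\item $X_{i,s}X_{j,w}=S_{ij}(s,w)X_{j,w}X_{i,s}$, unless $i=j$ and
$w\in\{s,s^*\}$.
\item $(q^2s-s\mi)X_{i,s}X_{i,s^*}=\rho\Res_{\bar z=\bar s}\vartheta_i\,d\bar z$.
\end{enumerate}
\end{lem}

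\begin{proof}
(1) The case $a_{ij}=0$ is clear. If $i=j$, moving $u_s$ past the coefficient
of $X_{i,w}$ produces the factor
\begin{equation}\label{eq:same}
r_s(w/q)\mi=\frac{(w-s)(sw-q^2)}{(w-q^2s)(sw-1)} .
\end{equation}
Dividing it by the same expression with $s\leftrightarrow w$ gives
$S_{ii}(s,w)$. Now let $i\sim j$. For a moving step $w$, we have
$u_wE_j(z)=e_w(z)E_j(z)u_w$, where
\[
e_w(z)=\frac{z-qw}{qz-w}\quad(w=qx_{j,l}),\qquad
e_w(z)=\frac{1-qwz}{q-wz}\quad(w=qx_{j,l}\mi).
\]
If both steps are moving, we may assume $j\to i$. The ratio of the two products
is then $e_w(s)\mi$ in the first case and $r_s(w)e_w(s)\mi$ in the second, and
both equal $S_{ij}(s,w)$. If exactly one step is moving, we use
$e_w(\ep)=S_{ji}(w,\ep)$. If neither is, we use $S_{ij}(\ep,-\ep)=1$ and the
equality $X_{i,\ep}X_{j,\ep}=0$, which follows from \eqref{eq:adm}.

(2) For $s=qy$ and for $s=\ep$, both sides are equal, respectively, to
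\[
\frac{\rho^2P_i(s)\prod_{j\sim i}W_j(s)}
{(s-s\mi)^2(y-y\mi)W_{i,k}(y)W_{i,k}(q^2y)}\quad\text{and}\quad
\frac{\ep\rho P_i(\ep)\prod_{j\sim i}W_j(\ep)}{4W_i(\ep q)^2}.\qedhere
\]
\end{proof}

The algebra $\cD$ is a crossed product, generated over $\LL$ by the operators
$X_{i,s}$ for moving $s$. The relations of Lemma \ref{lem:XX} determine it, and
they do not depend on the orientation. Hence the operators $X_{i,s}$ for any
two orientations are matched by a unique automorphism of $\cD$ fixing $\LL$. We
call it a \emph{change of polarization}.

\subsection{GKLO homomorphism}

\begin{pro}\label{pro:gklo}
There is an algebra homomorphism $\Phi\colon\U_\mu\to\cD$ such that
\[
\bT_i(z)\mapsto\vartheta_i(z),\qquad A_i[f]\mapsto\sum_{s\in\cS_i}f(s)X_{i,s}.
\]
\end{pro}

We call $\Img\Phi$ the \emph{truncation} of $\U_\mu$.

\begin{rem}\label{rem:LP}
Suppose that all vertices have type $\mathsf C$ and masses
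$1,-1,\mathbf z_{i,1},\dots,\mathbf z_{i,\lambda_i}$. Then, up to an automorphism
of $\cD$, the map $\Phi$ is that of \cite{LP} for $\boldsymbol\theta=0$, with
$x_{i,k}=q\mi\mathbf w_{i,k}$. The terms of \cite{LP} with $\theta_i=1$
correspond to our $X_{i,\ep}$. We include a short proof of the proposition for
two reasons. First, we need both values of $\ep$. Second, when
$\boldsymbol\theta\ne0$, the vanishing $P_i(\ep q)=0$ contained in
\eqref{eq:adm} has to be added to the hypotheses of \cite{LP}. Indeed, for
$\mathsf A_2$ with $\lambda=\mu=0$ and $\boldsymbol\theta=(1,0)$, the formulas
given there yield $A_{2,0}=0\ne A_{1,0}$, contrary to \eqref{r6} with $f=1$.
\end{rem}

\subsection{The Coulomb branch}\label{sec:coulomb}

The matter of an orthosymplectic quiver need not have a $G$-invariant
polarization. However, for each vertex $i$ it has one which is invariant under
$G_i\times\prod_{j\ne i}T_j$, where $T_j\subset G_j$ is the maximal torus. The
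part of it on which $G_i$ acts is
\[
N_i=V_i\otimes\Big(\sum_r b_{i,r}+\sum_{j\sim i}\sum_l x_{j,l}\Big).
\]
Take the quantized $K$-theoretic Coulomb branch of
$(G_i\times\prod_{j\ne i}T_j,N_i)$, with its standard embedding into difference
operators; see \cite{BFN18}, \cite[\S8]{FTa} or \cite[\S2]{SSWX}. We work
$\tG_i$-equivariantly, which is the analogue of adjoining square roots of
determinants in \cite{FTa}.\footnote{To stay within the setting of
\cite{BFN18}, replace an orthogonal $G_i$ by $\mathrm{GSpin}$. A homogeneous
operator is then the product of an element $D\in\cD$ and a monomial in the
coordinate and the shift of the central torus. Keep only $D$.}
Let $\cA_i\subset\cD$ be the span of this algebra over
$\LL_i=\K(x_{j,l}^{1/2}:j\ne i)$.

We use only the following two standard properties. They come from the action on
the $K$-theory of a point and from the Schubert filtration \cite[\S6]{BFN18}.
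Below, $\tG_{i,\nu}$ and $\tG_\nu$ denote the Levi subgroups attached to $\nu$.
\begin{itemize}
\item[(C1)] $\cA_i$ is a subalgebra of $\cD$ which preserves
$\LL_i\otimes R(\tG_i)\subset\LL$.
\item[(C2)] $\cA_i$ is a direct sum of copies of $\LL_i\otimes R(\tG_{i,\nu})$,
one for each $\nu\in\Z^m$ with $\nu_i$ dominant. An element $f$ of the $\nu$-th
summand is the sum of the $G_i$-Weyl orbit of $f\Eu_{i,\nu}u^\nu$ and of
Weyl-invariant terms which are lower in the dominance order. Here
\[
\Eu_{i,\nu}=\frac{\prod_\chi\prod_{0\le r<-\langle\chi,\nu\rangle}(1-q^{2r+1}\chi\mi)}
{\prod_\alpha\prod_{0\le r<\langle\alpha,\nu\rangle}(1-q^{-2r}\alpha\mi)},
\]
with $\chi$ running over the weights of $N_i$ and $\alpha$ over the roots of
$G_i$.
\end{itemize}
Let $o_i$ be the orientation obtained by directing all edges at $i$ towards
$i$. Let $\gamma_i$ be the change of polarization from $o_i$ to our fixed
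orientation.

\begin{defi}
The quantized $K$-theoretic Coulomb branch of the representation datum is the
algebra $\cA=\bigcap_{i\in\I}\gamma_i(\cA_i)$.
\end{defi}

For the data of Remark \ref{rem:osp}, this is the $K$-theoretic version of the
definition in \cite{SSX}, with the factors of $G$ taken one at a time.

\subsection{Main results}

\begin{thm}\label{thm:image}
The following hold for every representation datum.
\begin{enumerate}
\item The algebra $\cA$ is generated by $\Img\Phi$ and $\tL$. As a left
$\tL$-module, it has a filtration with associated graded
$\bigoplus_\nu R(\tG_\nu)$, where $\nu$ runs over the dominant coweights of $G$.
If all vertices have type $\mathsf C$, then $\Img\Phi=\cA$.
\item The action of $\Xi$ on $\tL$ extends to an action on $\cA$ fixing
$\Img\Phi$. If the datum is non-resonant, then $\Img\Phi=\cA^\Xi$.
\end{enumerate}
\end{thm}

To describe the kernel, we lift the polynomials $W_i(z)$. There are unique
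series $\bW_i(z)=z^{-m_i}(1+O(z))$, with coefficients polynomial in the
$\Theta_{j,r}$, such that the first equality in \eqref{eq:theta} holds with
$\bT,\bW$ in place of $\vartheta,W$. Indeed, after taking logarithms, the
coefficients of $z^n$ satisfy a linear system. Its matrix is $q^n+q^{-n}$ minus
the adjacency matrix, which is invertible. Uniqueness, \eqref{r2} and
\eqref{eq:SS} give
\begin{equation}\label{eq:AW}
\bA_j(w)\bW_i(z)=r_w(z)^{\delta_{ij}}\bW_i(z)\bA_j(w).
\end{equation}

\begin{defi}
Let $Y$ be the quotient of the free product of $\U_\mu$ and $\Lambda^+$ by the
\emph{truncation relations}
\begin{equation}\label{eq:trunc}
\bW_i(z)=W_i(z),\qquad
A_i[W_i(z/q)f(z)]=f(1)\pi_{i,1}+f(-1)\pi_{i,-1}\quad(f\in\K[z^{\pm1}]).
\end{equation}
\end{defi}

The map $\U_\mu\to Y$ is surjective, and $\Phi$ factors through it. Set
\[
\Delta=\prod_{i,\ep}W_i(\ep)W_i(\ep q^{\frac12})W_i(\ep q)\in\Lambda .
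\]

\begin{thm}\label{thm:kernel}
The kernel of $Y\to\cD$ consists of the elements $a$ such that $\Delta^na=0$
for some $n$. If the datum is non-resonant, this kernel is zero, and hence
\[
Y\cong\Img\Phi=\cA^\Xi .
\]
\end{thm}

\begin{rem}
For the data of \cite{LP} with $\boldsymbol\theta=0$, the truncation is $\cA$
for all values of the $\mathbf z_{i,r}$. If they are non-resonant, then
$\cA$ is the quotient of $\U_\mu$ by the relations
\[
\bW_i(z)=\bW_i(z\mi),\qquad \bW_i(z/q)\bA_i(z)=0 .
\]
We show in \S\ref{sec:example} that this can fail for resonant values. The
group $\Xi$ is also trivial for a linear quiver with types
$\mathsf C,\mathsf D,\mathsf C,\mathsf D,\dots$ and generic masses.
\end{rem}

Now let $\boldsymbol\Gamma$ be an $\mathsf{ADE}$ diagram of rank at least two,
and let $\mu=0$. In gauge theory, this is the conformal case. By \cite{LW},
$\U_0$ has generators $B_i$ indexed by the affine diagram, such that
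non-adjacent generators commute and
\begin{equation}\label{eq:onsager}
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=-q\mi B_j\qquad(i\sim j).
\end{equation}
Moreover, the affine braid group acts on $\U_0$ by the automorphisms
$\mathbf T_i$ with $\mathbf T_i(B_j)=B_jB_i-qB_iB_j$ for $j\sim i$, and
$\mathbf T_i(B_j)=B_j$ otherwise.

\begin{thm}\label{thm:braid}
In this situation, suppose that some $m_i$ is nonzero. Then every $\mathbf T_i$
preserves $\ker\Phi$. In particular, for a non-resonant datum, $\cA^\Xi$ is
generated by $|\I|+1$ elements and carries an action of the affine braid group.
\end{thm}

Actions of this kind are expected from $S$-duality of four-dimensional quiver
gauge theories; see, e.g., \cite{Tac}.

\section{Proof: part I - the relations}

In this section we prove Proposition \ref{pro:gklo}. A product
$X_{i_1,s_1}\cdots X_{i_k,s_k}$ will be called a \emph{path}. Its \emph{labels}
are $z_a=u_{s_1}\cdots u_{s_{a-1}}(s_a)$. The operator assigned to $A_\bi[f]$
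is the sum of all paths with colours $\bi$, each multiplied on the left by the
value of $f$ at its labels.

Relations \eqref{r1}--\eqref{r4} follow from \eqref{eq:SS} and Lemma
\ref{lem:XX}(1). Consider \eqref{r5}. For $w\notin\{s,s^*\}$, the paths
$X_{i,s}X_{i,w}$ and $X_{i,w}X_{i,s}$ cancel by Lemma \ref{lem:XX}(1). For a
moving step $s$, the path $X_{i,s}^2$ has labels $(s,q^2s)$ and contributes
zero. The remaining paths $X_{i,s}X_{i,s^*}$ have labels $(s,s\mi)$. By Lemma
\ref{lem:XX}(2), they contribute
\begin{equation}\label{eq:ressum}
\rho\sum_{s\in\cS_i}\Res_{\bar u=\bar s}f(u,u\mi)\vartheta_i(u)\,d\bar u ,
\end{equation}
which is the RHS of \eqref{r5}.

On the LHS of \eqref{r6}, fix the step $z\in\cS_j$ and move $X_{j,z}$ to the
right. If $u,v$ are the labels of the other two steps, this produces the factor
\[
1-[2]S_{ji}(z,v)+S_{ji}(z,u)S_{ji}(z,v)
=\frac{(q-q\mi)\,z\,(q^2u-v)}{(z-qu)(z-qv)} .
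\]
It is $q^2u-v$ times a symmetric function of $u$ and $v$. So the computation
leading to \eqref{eq:ressum} applies, and the coefficient of $X_{j,z}$ is
\[
-q\mi\sum_{s\in\cS_i}\Res_{\bar u=\bar s}
\frac{f(u,u\mi,z)\vartheta_i(u)}{\bar u-\ol{z/q}}\,d\bar u .
\]
This agrees with the RHS, provided that $\vartheta_i(z/q)=0$. If $z$ is moving,
then $W_j(z/q)=0$. If $z=\ep$ and $X_{j,\ep}\neq0$, then $P_i(z/q)=0$ by
\eqref{eq:adm}. \qed

\section{Proof: part II - the image}

\subsection{Auxiliary results}

For $\bk\in\Z_{\ge0}^\I$ with $|\bk|=k$, let
$T_\bk=\bigoplus_\bi\K[z_1^{\pm1},\dots,z_k^{\pm1}]e_\bi$, where $\bi$ runs
over the sequences containing each $i$ exactly $k_i$ times. Then
$T=\bigoplus T_\bk$ is a free algebra under concatenation. We write $A[-]$ for
the homomorphism $fe_\bi\mapsto A_\bi[f]$. Let $R_\bk$ be the ring of Laurent
polynomials in variables $z_{i,a}$, $1\le a\le k_i$, which are symmetric in each
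colour. It acts on $T_\bk$ by multiplication. Define the $R_\bk$-linear map
\[
\Upsilon(fe_\bi)=\Sym\Big(f\prod_{a<b}\zeta_{i_ai_b}(z_a,z_b)\Big),\qquad
\zeta_{ij}(z,w)=\frac{z-q^{a_{ij}}w}{z-w},
\]
where $\Sym$ sums over the colour-preserving identifications of the $z_a$ with
the $z_{i,a}$. This is the usual homomorphism to the shuffle algebra. We
identify $\Up=T/\ker\Upsilon$ with its image. Set
\[
\eta_\bk=\frac{\prod_i\prod_{a\ne b}(z_{i,a}-q^2z_{i,b})}
{\prod_{i\to j}\prod_{a,b}(z_{i,a}-z_{j,b})},\qquad
M_\bi=\prod_{\substack{a<b\\ i_a=i_b}}(z_b-q^2z_a),\qquad
N_\bi=\prod_{\substack{a<b\\ i_a\sim i_b}}(z_b-qz_a).
\]
Up to a nonzero scalar,
\begin{equation}\label{eq:eta}
\Upsilon(M_\bi ge_\bi)=\eta_\bk\,\partial_\bi(N_\bi g),\qquad
\partial_\bi(g)=\Sym\frac{g}{\prod_{a<b,\ i_a=i_b}(z_a-z_b)}\in R_\bk .
\end{equation}

A closed point $Z$ of $\operatorname{Spec}R_\bk$ is a coloured multiset in
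$\K^\times$. A \emph{word} for $Z$ is an ordering $\bz=(t_1,\dots,t_k)$ of it,
with colours $\bi$. The completion of $T_\bk$ at $Z$ is the direct sum of the
complete local rings $\hO_\bz$ over all words. A word is \emph{admissible} if
$M_\bi N_\bi$ does not vanish at it. It is \emph{descending} if
$t_b\notin q^{\Z_{>0}}t_a$ whenever $a<b$. Descending words exist and are
admissible.

\begin{lem}\label{lem:word}
For every word $\bz$, the map $\partial_\bi$ sends $\hO_\bz$ onto the completion
of $R_\bk$ at $Z$. Hence $R_\bk\eta_\bk\subset\Up$, and
$\eta_\bk\in\Upsilon(\hO_\bz)$ for every admissible word $\bz$.
\end{lem}

\begin{proof}
On $\hO_\bz$, the map $\partial_\bi$ is multiplication by a unit, followed by
the Demazure operator of the stabilizer of $\bz$. It therefore sends
$\prod_a(z_a-t_a)^{d_a}$ to a unit, where $d_a$ is the number of $b>a$ with
$(i_b,t_b)=(i_a,t_a)$. The other claims follow from \eqref{eq:eta}, since
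membership in a submodule can be tested on completions.
\end{proof}

Order $\Z^m$ first by the sum of the entries and then lexicographically. The
\emph{shape} of $\nu\in\Z^m$ is the multipartition formed by the numbers
$|\nu_{i,k}|$. It is the largest element in the orbit of $\nu$ under signed
permutations within the colours. Shapes are well-ordered. Let $\cD_{\le\lambda}$
be the $\LL$-span of the $u^\nu$ of shape at most $\lambda$. Since the order is
translation invariant,
$\cD_{\le\lambda}\cD_{\le\lambda'}\subset\cD_{\le\lambda+\lambda'}$. Moreover,
for a signed permutation $w$, the $w(\lambda+\lambda')$-term of such a product is
the product of the $w\lambda$-term and the $w\lambda'$-term.

For $\nu_{i,k}\ne0$, put $y_{i,k}=x_{i,k}^{\operatorname{sgn}\nu_{i,k}}$. The
$n$-th \emph{column} $\nu^{(n)}$ of $\nu$ has the entry
$\operatorname{sgn}\nu_{i,k}$ where $|\nu_{i,k}|\ge n$, and $0$ elsewhere.

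\begin{lem}\label{lem:top}
Let $f\in T_\bk$ and $\sum_k|\nu_{i,k}|=k_i$ for all $i$. Let $Z_\nu$ be the
coloured multiset $\{q^{2r+1}y_{i,k}:0\le r<|\nu_{i,k}|\}$. Then the
$u^\nu$-term of $\Phi(A[f])$ is $\Upsilon(f)(Z_\nu)\,C_\nu$, where
$C_\nu\in\LL^\times u^\nu$ does not depend on $f$.
\end{lem}

\begin{proof}
The contributing paths correspond to the orderings of $Z_\nu$ in which $s$
precedes $q^2s$ whenever both occur. The product $\prod_{a<b}\zeta(z_a,z_b)$ is
nonzero on these orderings and vanishes on the others. Any two of these paths
are related by exchanges as in Lemma \ref{lem:XX}(1). Since
$S_{ij}(z,w)=\zeta_{ij}(z,w)/\zeta_{ji}(w,z)$, the quotient $C_\nu$ of a path by
$\prod\zeta$ is the same for all of them.
\end{proof}

If $\nu$ has one column, set $X^\nu=\eta_\bk(Z_\nu)C_\nu$. In general, set
$X^\nu=X^{\nu^{(1)}}X^{\nu^{(2)}}\cdots$. We write elements of $\cD$ as
$D=\sum D_\nu X^\nu$ with $D_\nu\in\LL$. The \emph{$\lambda$-symbol} of
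$D\in\cD_{\le\lambda}$ is the family of the $D_\nu$ with $\nu$ of shape
$\lambda$. When applying a change of polarization, we keep the sign of
$\eta_\bk$ fixed, so that the coefficients $D_\nu$ do not change.

\begin{lem}\label{lem:bound}
The algebra $\cA$ contains $\Img\Phi$ and $\tL$. The $\lambda$-symbol of
$D\in\cA\cap\cD_{\le\lambda}$ is determined by its entries $D_\nu$ with $\nu$
dominant for $G$, and these lie in $R(\tG_\nu)$.
\end{lem}

\begin{proof}
Fix $i$ and use the orientation $o_i$. Write $\doteq$ for equality up to a unit
of $\LL_i[x_{i,k}^{\pm1}]_k$. We claim that
\begin{equation}\label{eq:XEu}
X^\nu\doteq\Eu_{i,\nu}u^\nu .
\end{equation}
No weight or root takes opposite signs on two columns of $\nu$. Hence the RHS is
multiplicative over the columns, and we may assume that there is only one. The
factors which involve a single step match by the definition of $X_{j,s}$. Here
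the extra elements of $\bb_i$ replace the denominator $(1-y^2)(1-q^2y^2)$ of
type $\mathsf C$ by $1-y$ in type $\mathsf B$ and by $1$ in type $\mathsf D$.

Next consider two steps $s=qy$ and $w=qy'$, with $s$ of colour $i$. We collect
all the factors involving both, including those of $\eta_\bk/\prod\zeta$. If $w$
has colour $i$, then by \eqref{eq:same} we get $(1-yy')\mi(1-q^2yy')\mi$, the
contribution of the root $yy'$. If $w=qx_{j,l}$ with $j\sim i$, we get $1$. If
$w=qx_{j,l}\mi$ with $j\sim i$, we get $(1-qy/x_{j,l})(1-q^3y/x_{j,l})$, the
contribution of the weight $x_{j,l}/y$. This proves \eqref{eq:XEu}. Both sides
are invariant under the stabilizer of $\nu$ in the Weyl group of $G_i$, and hence
so is the unit.

Clearly $\tL\subset\cA_i$. For $j\ne i$, every $X_{j,s}$ lies in $\cA_i$. This
follows from (C2) and \eqref{eq:XEu} if $s$ is moving, and from
$\pi_{j,\ep}\in\tL$ otherwise. By (C2), there is $D\in\cA_i$ such that
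$h=\Phi(A_i[f])-D$ lies in $\LL$. The function $\Phi(A_i[f])\cdot1$ is the sum of
the residues of
\[
\frac{c\,f(z)p_i(z)\prod_{j\sim i}E_j(z)}{(z-z\mi)W_i(z/q)}\,\frac{dz}z
\]
away from $0$ and $\infty$. By the residue theorem, it lies in $\LL_i\Lambda$.
Now (C1) gives $h=h\cdot1\in\LL_i\otimes R(\tG_i)\subset\cA_i$. This proves the
first assertion.

By (C2), the support of $D\in\cA$ is invariant under the Weyl group of $G$. If
$D\in\cD_{\le\lambda}$ and $\nu$ is dominant of shape $\lambda$, then no element
of the support exceeds $\nu$ in the dominance order. So (C2) and \eqref{eq:XEu}
give $D_\nu\in\bigcap_i\LL_i\otimes R(\tG_{i,\nu})=R(\tG_\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:image}(1)}\label{sec:proofimage}

Let $\mathcal B\subset\cA$ be the subalgebra generated by $\Img\Phi$ and $\tL$.
By induction on the shape, it suffices to show that the $\lambda$-symbols of
$\mathcal B\cap\cD_{\le\lambda}$ exhaust $\prod_\nu R(\tG_\nu)$, where $\nu$ runs
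over the dominant coweights of shape $\lambda$.

Let $\Lambda_\lambda$ be the ring of Laurent polynomials in the $x_{i,k}$ which
are invariant under the signed permutations fixing $\lambda$. For
$f\in\Lambda_\lambda$ and $\nu=w\lambda$, write $f^\nu=w(f)$. Set
\[
E^\nu_{\Sigma'}=\prod_{(i,\ep)\in\Sigma'}E_i^\nu(\ep),\qquad
E_i^\nu(\ep)=\frac{E_i(\ep)}{\prod_{k:\,\nu_{i,k}\ne0}(y_{i,k}-\ep)} .
\]
Up to a scalar, $E_i^\nu(\ep)$ is $\prod_ky_{i,k}^{-1/2}$ times the analogue of
$E_i(\ep)$ for the orthogonal factor of the Levi subgroup. It follows that
\begin{equation}\label{eq:span}
\text{$\textstyle\prod_\nu R(\tG_\nu)$ is spanned by the families
$(f^\nu E^\nu_{\Sigma'})_\nu$, where $f\in\Lambda_\lambda$ and
$\Sigma'\subseteq\Sigma$.}
\end{equation}
(If $i$ has type $\mathsf D$ and $\lambda_i$ has $m_i>0$ parts, there are two
choices of $\nu_i$. They are separated by $E_i^\nu(1)/E_i^\nu(-1)=\pm1$.)

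First suppose that $\lambda$ has one column, with $k_i$ boxes of colour $i$. Fix
$\Sigma'$ and $\bi$. For each $(i,\ep)\in\Sigma'$, choose $l=l(i,\ep)$ and insert
$E_i(\ep)$ after the $l$-th factor of every monomial in $\Phi(A_\bi[M_\bi g])$.
The resulting element of $\mathcal B$ lies in $\cD_{\le\lambda}$, because $M_\bi$
kills the paths of maximal length which shift a variable twice. We have
$u_{qy}E_i(\ep)=\frac{qy-\ep/q}{y-\ep}E_i(\ep)u_{qy}$. So, by Lemma
\ref{lem:top} and \eqref{eq:eta}, the symbol of our element is a nonzero multiple
of $E^\nu_{\Sigma'}\,\partial_\bi(N_\bi N'g)(qy)$, where
\[
N'=\prod_{(i,\ep)\in\Sigma'}\ \prod_{a\le l,\ i_a=i}(z_a-\ep q\mi)
\prod_{a>l,\ i_a=i}(z_a-\ep q).
\]
In a descending word, the entries $\ep q$ precede the entries $\ep q\mi$. Hence,
given a point $Z$, we can choose a word for it and positions $l$ so that
$N_\bi N'$ does not vanish at the word. By Lemma \ref{lem:word}, the ideals
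$\{\partial_\bi(N_\bi N'g)\}_g$ therefore add up to $R_\bk$. Thus
$(h(qy)E^\nu_{\Sigma'})_\nu$ is a symbol of $\mathcal B$ for every $h\in R_\bk$.

For a general $\lambda$ with columns $\bk_1\ge\bk_2\ge\cdots$, we multiply such
elements, making insertions only in the first factor. We obtain the symbols
\begin{equation}\label{eq:columns}
E^\nu_{\Sigma'}\prod_nh_n(q^{2n-1}y),\qquad h_n\in R_{\bk_n},
\end{equation}
where $h_n$ is evaluated at the variables of the $n$-th column. Let $Q_\lambda$
be the ring of Laurent polynomials in the $y_{i,k}$ which are symmetric in the
variables attached to equal parts of the same colour. It is generated by power
sums, so the products $\prod_nh_n(q^{2n-1}y)$ span it. For the same reason,
$\Lambda Q_\lambda=\Lambda_\lambda$. Now \eqref{eq:span} finishes the proof. If
all vertices have type $\mathsf C$, then $\tL=\Lambda\subset\Img\Phi$. \qed

\subsection{Supports of modules}

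Write $W_i(z)=w_i(\bar z)$, so that $w_i(\xi)\in\Lambda[\xi]$ is monic. A closed
point $x$ of $\operatorname{Spec}\Lambda$ is determined by the roots of the
polynomials $w_i|_x$. We call a root $\bar t$ of $w_i|_x$ a \emph{particle} of
colour $i$ at $t$. By \eqref{eq:AW} and \eqref{eq:trunc}, the following identity
of series in $\xi\mi$ holds in $Y$:
\begin{equation}\label{eq:push}
\bA_{i_1}(z_1)\cdots\bA_{i_a}(z_a)\,w_i(\xi)
=w_i(\xi)\prod_{b\le a,\ i_b=i}\frac{\xi-\ol{qz_b}}{\xi-\ol{z_b/q}}\cdot
\bA_{i_1}(z_1)\cdots\bA_{i_a}(z_a).
\end{equation}
For a left $Y$-module $M$, let $\Supp M$ be the set of closed points $x$ at which
the localization $M_x$ of the $\Lambda$-module $M$ is nonzero.

\begin{lem}\label{lem:move}
Let $x\in\Supp M$ and $s\in\K^\times\setminus\{\pm1\}$. Suppose that
$\vartheta_i|_x$ has a pole at $s$ and that $x$ has no particle of colour $i$ at
$qs$. Then $x$ has such a particle at $s/q$, and the point $x'$ obtained by
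moving it to $qs$ lies in $\Supp M$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:theta}. Suppose that $M_{x'}=0$, and let
$v\in M$. Let $\mathfrak a\subset\Lambda[z^{\pm1}]$ be the ideal of those $g$ for
which $A_i[gz^n]A_{i,r}v=0$ for all $n,r$. By \eqref{eq:trunc}, we have
$(z^2-1)W_i(z/q)\bA_i(z)=0$. Hence $B=\Lambda[z^{\pm1}]/\mathfrak a$ is finite
over $\Lambda$, and $(x,s\mi)\notin\operatorname{Spec}B$.

By the same relation, the $\Lambda$-module $\sum_r\Lambda A_{i,r}v$ is finitely
generated. So it is killed by some $h\in\Lambda$ with $h(x')\ne0$. By
\eqref{eq:push}, we can write $\bA_i(z)h=h'\bA_i(z)$, where
$h'\in\Lambda[z^{\pm1}]$ and $h'(x,s)=h(x')$. Since $h'\in\mathfrak a$, we also
have $(x,s)\notin\operatorname{Spec}B$.

By Nakayama's lemma and the Cayley--Hamilton theorem, there is
$f_0\in\Lambda_x[\xi]$ such that $f_0(\bar z)=0$ in $B_x$ and
$f_0|_x(\bar s)\neq0$. Apply \eqref{r5} with
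$f=f_0(\bar z_1)f_0(\bar z_2)(z_1+z_2)^n$. It shows that all the elements
\[
\res\bar u^nf_0(\bar u)^2\vartheta_i(u)\in\Lambda_x\qquad(n\ge0)
\]
kill $v$ in $M_x$. Since $f_0^2\vartheta_i|_x$ has a pole at $\bar s$, one of them
is a unit. Thus $M_x=0$, a contradiction.
\end{proof}

\begin{pro}\label{pro:torsion}
If the datum is non-resonant, then there is no nonzero $Y$-module on which
$\Delta$ acts locally nilpotently.
\end{pro}

\begin{proof}
Let $x\in\Supp M$. Fix $\ep$, and list the particles of $x$ at points $\ep q^d$
with $d\in\frac12\Z_{\ge0}$, so that their exponents satisfy
$d_1\ge\dots\ge d_n$. For $r=1,\dots,n$ in turn, we move the $r$-th particle to
the exponent $d_r+4(n-r+1)$, adding $2$ at a time.

Consider one such move, from $d$ to $d+2$. At that moment there are no particles
with exponent $d+1$ or $d+2$. Let $i$ be the colour and $s=\ep q^{d+1}$. Then
$W_j(s)\ne0$ for all $j$, while $W_i(z/q)$ vanishes at $s$, to order at least two
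if $d=0$. By non-resonance, $\vartheta_i$ has a pole at $s$, so Lemma
\ref{lem:move} applies. Doing this for both signs, we reach a point of $\Supp M$
at which $\Delta\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:image}(2)}

An element $\gamma\in\Xi$ extends to an automorphism of the Galois extension
$\LL$ of $\operatorname{Frac}\Lambda$, and then permutes each $\cS_i$. By Lemma
\ref{lem:XX}, it extends further to $\cD$ by $X_{i,s}\mapsto X_{i,\gamma(s)}$ for
moving $s$. This automorphism fixes the $X_{i,\ep}$, and hence $\Img\Phi$. By
part (1), it preserves $\cA$, and its restriction to $\cA$ depends only on
$\gamma$.

Let a subscript $\Delta$ denote the localization of a left $\Lambda$-module. The
elements $y_{i,k}-\ep$ and $E_i(\ep)$ divide $\Delta$. So, by \eqref{eq:span},
the symbols \eqref{eq:columns} with $\Sigma'=\emptyset$ span
$\prod_\nu R(\tG_\nu)_\Delta$ over $\tL_\Delta$. Therefore
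\[
\cA_\Delta=\sum_{\Sigma'\subseteq\Sigma}E_{\Sigma'}(\Img\Phi)_\Delta .
\]
The group $\Xi$ acts on each summand by a character. By the definition of $\Xi$,
this character is trivial only if $E_{\Sigma'}$ is a product of elements
$\pi_{i,\ep}$, up to a unit of $\Lambda_\Delta$. As $\Lambda^+\subset\Img\Phi$, we
get $(\cA^\Xi)_\Delta=(\Img\Phi)_\Delta$. Now apply Proposition
\ref{pro:torsion} to the left $Y$-module $\cA^\Xi/\Img\Phi$. \qed

\section{Proof: part III - the kernel}

\subsection{Auxiliary results}

We need the following result on the positive half of a quantum loop algebra.

\begin{thm}[\cite{NT,Neg}]\label{thm:shuffle}
The two-sided ideal $\ker\Upsilon\subset T$ is generated by the Drinfeld
relations, i.e., by \eqref{r3}, \eqref{r4} and the left-hand sides of \eqref{r5}
and \eqref{r6}.
\end{thm}

For Dynkin diagrams, this is proved in \cite{NT}. For a general graph, it is
shown in \cite{Neg} that $\ker\Upsilon$ is generated by elements involving at
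most two colours, and \cite{NT} applies to these.

Let $Y_k=\sum_{|\bk|\le k}\Lambda^+A[T_\bk]$. By \eqref{eq:push}, elements of
$\Lambda$ can be moved to the left without changing the degree. Hence
$Y=\bigcup Y_k$. By Theorem \ref{thm:shuffle}, the map
$A[-]\colon\Lambda\otimes T_\bk\to Y_k/Y_{k-1}$, where $k=|\bk|$, factors through
$\Lambda\otimes\Up_\bk$.

Let $J_\bk\subset\Lambda\otimes R_\bk$ be the ideal generated by the coefficients
of the remainders of $w_i(\xi)$ modulo $\prod_a(\xi-\ol{z_{i,a}/q})$, for all
$i\in\I$. The next proposition is the key step. The point is that the same
element $\Delta$ works for all $\bk$.

\begin{pro}\label{pro:key}
The image of $J_\bk\eta_\bk$ in $(Y_k/Y_{k-1})_\Delta$ is zero.
\end{pro}

\begin{proof}
Let $I_\bi\subset\Lambda[z_1^{\pm1},\dots,z_k^{\pm1}]$ be the ideal of those $g$
for which $A_\bi[gf]\in Y_{k-1}$ for all $f$. The image $\mathcal N$ of
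$\bigoplus I_\bi e_\bi$ in $\Lambda\otimes\Up_\bk$ is a
$\Lambda\otimes R_\bk$-submodule. It suffices to prove that
$J_\bk\eta_\bk\subset\mathcal N$ after completing at a closed point $(x,Z)$ with
$\Delta(x)\ne0$.

For a word $\bz$ for $Z$, let $B_\bz$ be the completion of
$\Lambda[z_1^{\pm1},\dots,z_k^{\pm1}]/I_\bi$ at $(x,\bz)$. By Lemma
\ref{lem:word}, an element of the completed ring $\Lambda\otimes R_\bk$ kills
$\eta_\bk$ modulo $\mathcal N$ as soon as it vanishes in $B_\bz$ for \emph{some}
admissible word $\bz$. The following hold in $B_\bz$:
\begin{itemize}
\item[(a)] $\prod_{b\le a,\,i_b=i}(\xi-\ol{z_b/q})$ divides
$w_i(\xi)\prod_{b\le a,\,i_b=i}(\xi-\ol{qz_b})$, for all $a$ and $i$;
\item[(b)] $w_{i_1}(\ol{z_1/q})=0$.
\end{itemize}
Indeed, (a) holds because the LHS of \eqref{eq:push} is a polynomial in $\xi$,
and (b) follows from \eqref{eq:trunc}.

Fix a colour $i$ and $\xi_0\in\K$. Call an element $t\in Z$ of colour $i$ a
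\emph{departure} if $\ol{t/q}=\xi_0$, and an \emph{arrival} if $\ol{qt}=\xi_0$.
Let $D_{i,\xi_0}(\xi)$ be the product of the $\xi-\ol{z_{i,a}/q}$ over the
departures. Its coefficients lie in the completion of $R_\bk$. For fixed $i$,
these polynomials are pairwise comaximal. So the completion of $J_\bk$ is
generated by the coefficients of the remainders of $w_i$ modulo the
$D_{i,\xi_0}$. Applying (a) at the last departure, we obtain:
\begin{itemize}
\item[(c)] if all departures strictly precede all arrivals in $\bz$, then
$D_{i,\xi_0}$ divides $w_i$ in $B_\bz[\xi]$.
\end{itemize}

\smallskip
\textbf{\emph{Case 1: $Z$ contains an element $\ep q^h$ with
$h\in\{\frac12,1,\frac32,2\}$.}}
Let $i$ be its colour and $\xi_0=\ol{\ep q^{h-1}}$. Take a descending word, and
let $a$ be the position of our element. The arrivals are equal to $\ep q^{h-2}$
or $\ep q^{-h}$, so they come after position $a$. By (a), $w_i(\ol{z_a/q})=0$ in
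$B_\bz$. But this element is a unit, since $\Delta(x)\ne0$. Hence $B_\bz=0$.

\smallskip
\textbf{\emph{Case 2: we are not in Case 1, and $Z$ contains an element $\ep$.}}
As $Z$ contains neither $\ep q$ nor $\ep q^2$, there is an admissible word
beginning with $\ep$. For this word, the element in (b) is a unit. Hence
$B_\bz=0$.

\smallskip
\textbf{\emph{Case 3: we are in neither of the previous cases.}}
For $t,t'\in Z$, write $t\prec t'$ if either $t=qt'$ and their colours are
adjacent, or $t=q^2t'$ and their colours are equal. Extend $\prec$ by
transitivity. The admissible words are the linear extensions of this partial
order. Fix $i$ and $\xi_0$. Since $\pm1\notin Z$, no element is both an arrival
and a departure.

Suppose that $t\prec t'$ for an arrival $t$ and a departure $t'$. Then $t=q^nt'$
with $n>0$. The equality $\ol{qt}=\ol{t'/q}$ therefore forces $tt'=1$, so that
$t=\ep q^{n/2}$ and $t'=\ep q^{-n/2}$. Along a chain from $t$ to $t'$, the
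exponent drops by $1$ or $2$ at each link. So the chain contains an element
$\ep q^h$ with $0<h\le2$, and we are in Case 1, a contradiction. Hence there is
an admissible word in which all departures precede all arrivals, and (c) applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}

We now allow multipartitions $\lambda$ with any number of parts, ordered by size
and then lexicographically. Let $\lambda$ have size $k$ and columns
$\bk_1\ge\bk_2\ge\cdots$, and let $Z_\lambda$ be as in Lemma \ref{lem:top}, with
independent variables $y$. For $f\in\Up$ of degree $\sum\bk_n$, set
\[
\sigma_\lambda(f)=\frac{f(Z_\lambda)}{(\eta_{\bk_1}\eta_{\bk_2}\cdots)(Z_\lambda)},
\]
where the product is taken in $\Up$. In other degrees, put $\sigma_\lambda=0$. By
Lemma \ref{lem:top} and \eqref{eq:columns}, the denominator is nonzero, and
$\sigma_\lambda(f)(y)=\Phi(A[f])_\nu$ for every datum and every $\nu$ of shape
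$\lambda$. Let $\Up_{\le\lambda}$ be the space of elements of total degree $k$
killed by all $\sigma_{\lambda'}$ with $\lambda'>\lambda$.

We claim that $\sigma_\lambda(\Up_{\le\lambda})=Q_\lambda$, and that this space is
spanned by the images of the products
\begin{equation}\label{eq:prod}
(h_1\eta_{\bk_1})(h_2\eta_{\bk_2})\cdots\in\Up_{\le\lambda},\qquad
h_n\in R_{\bk_n}.
\end{equation}
To see this, use an auxiliary datum in which all vertices have type $\mathsf C$,
masses $1,-1$, and $m_i\ge k$. Lemma \ref{lem:bound} gives one inclusion, and
\eqref{eq:columns} gives the rest of the claim.

Set $Y_{\le\lambda}=\Lambda^+A[\Up_{\le\lambda}]+Y_{k-1}$. The maps
$\sigma_\lambda$ for one-column shapes are already jointly injective. So the
$Y_{\le\lambda}$ refine the filtration $(Y_k)$, and $Y_{\le\lambda}/Y_{<\lambda}$
is a quotient of $\Lambda^+\otimes Q_\lambda$. Apply Proposition \ref{pro:key} to
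the first factor in \eqref{eq:prod}. It shows that
$(Y_{\le\lambda}/Y_{<\lambda})_\Delta$ is a quotient of
\[
\Lambda^+_\Delta\otimes_\Lambda\big((\Lambda\otimes Q_\lambda)/(J_{\bk_1})\big),
\]
where $J_{\bk_1}$ is evaluated at $z=qy$.

The ideal $(J_{\bk_1})$ says that $\prod_a(\xi-\bar y_{i,a})$ divides $w_i(\xi)$
for every $i$. If some $\lambda_i$ has more than $m_i$ parts, it is the unit
ideal. Otherwise, $(\Lambda\otimes Q_\lambda)/(J_{\bk_1})$ is freely generated
over $Q_\lambda$ by the non-leading coefficients of the quotient polynomials, and
so equals $\Lambda_\lambda$. In this case, the $\lambda$-symbol gives the map
\[
\Lambda^+_\Delta\otimes_\Lambda\Lambda_\lambda\longrightarrow
\prod_{\nu\text{ of shape }\lambda}\LL,\qquad g\otimes f\mapsto(gf^\nu)_\nu .
\]
This map is injective. Indeed, $\Lambda_\lambda$ is free over $\Lambda$, and the
maps $f\mapsto f^\nu$ give all the embeddings of its fraction field into $\LL$
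over $\operatorname{Frac}\Lambda$.

We conclude that $Y_\Delta\to\cD$ is injective. Since $\cD$ is a domain, the
first assertion of the theorem follows. The second follows by applying
Proposition \ref{pro:torsion} to the kernel of $Y\to\cD$, regarded as a left
$Y$-module. \qed

\subsection{A resonant example}\label{sec:example}

Take the diagram $\mathsf A_3$, with all vertices of type $\mathsf C$ and all
$m_i=1$. Let the masses be $1,-1,q^2$ at the vertices $1$ and $3$, and
$1,-1,q^3$ at the vertex $2$. Put
\[
M=\K v_+\oplus M_0\oplus\K v_-,\qquad
M_0=\K[a_1,a_3]/(a_1^2+q\mi,\ a_3^2+q\mi).
\]
Let $\Lambda$ act on $v_\pm$ through $(x_1,x_2,x_3)=(q,1,q)$, and on $M_0$
through $(q,q^2,q)$. Thus
\begin{align*}
\bT_1=\bT_3&=1,& \bT_2&=\bar z-\ol{q^3}&&\text{on }v_\pm,\\
\bT_1=\bT_3&=(\bar z-\ol{q^2})/(\bar z-2),& \bT_2&=\bar z-\bar q&&\text{on }M_0 .
\end{align*}
For $i=1,3$, let $A_i[f]$ act by $f(1)a_i$ on $M_0$ and by zero on $v_\pm$. Let
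$A_2[f]$ send $v_+$ to $f(q\mi)\in M_0$ and $a_1a_3$ to $f(q)v_-$, and let it
kill $1,a_1,a_3$ and $v_-$.

This is a $Y$-module. The relations \eqref{r3}, \eqref{r4}, \eqref{eq:AW} and
\eqref{eq:trunc} are immediate. Both sides of \eqref{r5} and \eqref{r6} vanish
for $i=2$. For $i=1,3$, these two relations reduce to $a_i^2=-q\mi$.

Let $a=A_{2132}[z_4-q^2z_1]$. Then $av_+$ is a nonzero multiple of $v_-$, whereas
$Y_3v_+\subset\K v_+\oplus M_0$. Hence $a\notin Y_3$. On the other hand, since
$m_2=1$, the operator $\Phi(a)$ has no terms whose shape has size four. The
induction in \S\ref{sec:proofimage} then gives $\Phi(a)\in\Phi(Y_3)$. Therefore
$Y\to\cD$ is not injective.

\section{Proof: part IV - the braid group}

It remains to prove Theorem \ref{thm:braid}. We realize $\mathbf T_i$ as
conjugation by a function of $B_i$, an idea used by Terwilliger \cite{Ter} for
the $q$-Onsager algebra. The truncation $D=\Img\Phi$ is a domain, and $D\ne\K$.

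We first check that every $\Phi(B_i)$ is transcendental over $\K$. Otherwise it
is a scalar $\beta$. Let $j\sim i$. If $\beta=0$, then \eqref{eq:onsager} gives
$\Phi(B_j)=0$. If $\beta\ne0$, the same relation with $i\leftrightarrow j$ gives
$(2-[2])\Phi(B_j)^2=-q\mi$. In both cases $\Phi(B_j)$ is a scalar. Since the
affine diagram is connected, we get $D=\K$, a contradiction.

Fix $i$ and an indeterminate $y$, and put $\beta_n=c\,\ol{q^ny}$ for $n\in\Z$.
These elements are pairwise distinct and satisfy
\begin{equation}\label{eq:beta}
\beta_n^2-[2]\beta_n\beta_{n\pm1}+\beta_{n\pm1}^2=-q\mi .
\end{equation}
Consider the right $\U_0$-module $M=\K(y)\otimes_{\K[B_i]}D$, where $B_i$ acts on
$\K(y)$ by $\beta_0$. Since $D$ is torsion-free over $\K[B_i]$, the annihilator of
$M$ is $\ker\Phi$.

Let $M_n=\{v\in M:vB_i=\beta_nv\}$. By \eqref{eq:onsager} and \eqref{eq:beta}, we
have $M_nB_j\subset M_{n-1}\oplus M_{n+1}$ for $j\sim i$. The other generators
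preserve $M_n$. Since $1\otimes1\in M_0$, it follows that $M=\bigoplus_nM_n$.

By \eqref{eq:beta}, $(\beta_{n+1}-q\beta_n)(\beta_n-q\beta_{n+1})=1$. Hence there
are $g_n\in\K(y)^\times$ such that $g_{n\pm1}=(\beta_{n\pm1}-q\beta_n)g_n$ for all
$n$. Let $g$ be the automorphism of the vector space $M$ which acts on $M_n$ by
$g_n$. Then
\[
g(vB_j)=g(v)\mathbf T_i(B_j)\qquad\text{for all $v\in M$ and all $j$.}
\]
So $M$ is isomorphic to its twist by $\mathbf T_i$, and
$\mathbf T_i(\ker\Phi)=\ker\Phi$. The last assertion of the theorem now follows
from Theorem \ref{thm:image}(2). \qed

\begin{thebibliography}{KWWY14}

\bibitem[ALPV26]{ALPV}
A. Appel, J.-R. Li, T. Prze\'zdziecki, B. Vlaar, \emph{Quantum loop symmetric
pairs and meromorphic abelian K-matrices}, 2026, arXiv:2611.17138.

\bibitem[BFN18]{BFN18}
A. Braverman, M. Finkelberg, H. Nakajima, \emph{Towards a mathematical
definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories,
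II}, Adv. Theor. Math. Phys. \textbf{22} (2018), 1071--1147.

\bibitem[BFN19]{BFN19}
A. Braverman, M. Finkelberg, H. Nakajima, \emph{Coulomb branches of $3d$
$\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian},
Adv. Theor. Math. Phys. \textbf{23} (2019), 75--166.

\bibitem[BPT25]{BPT}
R. Bartlett, T. Prze\'zdziecki, L. Tappeiner, \emph{GKLO representations of
twisted Yangians in type $\mathsf{AI}$ and quantizations of symmetric quotients
of the affine Grassmannian}, 2025, arXiv:2510.12706.

\bibitem[FHHSY09]{FHHSY}
B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi, S. Yanagida, \emph{A
commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials},
J. Math. Phys. \textbf{50} (2009), 095215.

\bibitem[FT19a]{FTa}
M. Finkelberg, A. Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and
shifted quantum affine algebras}, Progr. Math., vol. 330, Birkh\"auser, 2019,
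pp.~133--304.

\bibitem[FT19b]{FTb}
M. Finkelberg, A. Tsymbaliuk, \emph{Shifted quantum affine algebras: integral
forms in type $A$}, Arnold Math. J. \textbf{5} (2019), 197--283.

\bibitem[GKLO05]{GKLO}
A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, \emph{On a class of
representations of the Yangian and moduli space of monopoles}, Comm. Math. Phys.
\textbf{260} (2005), 511--525.

\bibitem[JN26]{JN}
S. Jindal, A. Negu\c{t}, \emph{$K$-theoretic Hall algebras and Coulomb
branches}, 2026, arXiv:2605.19487.

\bibitem[KWWY14]{KWWY}
J. Kamnitzer, B. Webster, A. Weekes, O. Yacobi, \emph{Yangians and quantizations
of slices in the affine Grassmannian}, Algebra Number Theory \textbf{8} (2014),
857--893.

\bibitem[LP26]{LP}
J.-R. Li, T. Prze\'zdziecki, \emph{GKLO representations for shifted quantum
affine symmetric pairs}, 2026, arXiv:2603.07250.

\bibitem[LW21]{LW}
M. Lu, W. Wang, \emph{A Drinfeld type presentation of affine $\imath$quantum
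groups I: split ADE type}, Adv. Math. \textbf{393} (2021), 108111.

\bibitem[LWW25]{LWW1}
K. Lu, W. Wang, A. Weekes, \emph{Shifted twisted Yangians and affine
Grassmannian islices}, 2025, arXiv:2510.10652.

\bibitem[LWW26]{LWW2}
K. Lu, W. Wang, A. Weekes, \emph{Shifted affine iquantum groups of quasi-split
ADE types}, 2026, arXiv:2603.28446.

\bibitem[Neg22]{Neg}
A. Negu\c{t}, \emph{Quantum loop groups for symmetric Cartan matrices}, 2022,
arXiv:2207.05504.

\bibitem[NT24]{NT}
A. Negu\c{t}, A. Tsymbaliuk, \emph{Quantum loop groups and shuffle algebras via
Lyndon words}, Adv. Math. \textbf{439} (2024), 109482.

\bibitem[SSWX26]{SSWX}
Y. Shen, C. Su, Z. Wang, R. Xiong, \emph{Quivers with involutions and shifted
affine iquantum groups via Coulomb branches}, 2026, arXiv:2610.32400.

\bibitem[SSX26]{SSX}
Y. Shen, C. Su, R. Xiong, \emph{Quantized Coulomb branches of separated
cotangent type and orthosymplectic quivers}, 2026, arXiv:2608.16091.

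\bibitem[Tac09]{Tac}
Y. Tachikawa, \emph{Six-dimensional $D_N$ theory and four-dimensional SO-USp
quivers}, J. High Energy Phys. (2009), no.~7, 067.

\bibitem[Ter18]{Ter}
P. Terwilliger, \emph{The Lusztig automorphism of the $q$-Onsager algebra},
J. Algebra \textbf{506} (2018), 56--75.

\bibitem[Wee19]{Wee}
A. Weekes, \emph{Generators for Coulomb branches of quiver gauge theories},
2019, arXiv:1903.07734.

\end{thebibliography}
\end{document}
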